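\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Urysohn width and fill-ins]{The Urysohn Width of a Mean Convex Sphere Bounding Nonnegative Scalar Curvature: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y.~Wu's bound for the Urysohn width of a 2-sphere that is the strictly mean convex boundary of a compact 3-manifold with nonnegative scalar curvature. The proof tests a boundary inequality for spinors on an explicit Cauchy integral, and then averages over great circles. It uses neither geometric measure theory nor an index theorem. Along the way we obtain a sharp conformal bound for the total mean curvature.
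\end{abstract}

\maketitle

\section{Introduction}

Gromov's fill-in problem \cite{Gro18} asks which closed Riemannian manifolds bound a manifold with nonnegative scalar curvature and large boundary mean curvature. For a sphere of positive Gaussian curvature, Shi and Tam \cite{ST02} bounded the total mean curvature of every strictly mean convex fill-in of this kind. For an arbitrary metric on the 2-sphere, Wu \cite[Theorem 1.1]{Wu24} showed that large mean curvature forces the first Urysohn width $U_1$ to be small.

We give a simpler proof of Wu's theorem, in the following slightly stronger form. Wu's statement is the bound $U_1(Y,g)\le 4d_0+\frac{\pi}{a_0}$ for $Y=\p N$.

\begin{theorem}\label{width}
Let $(N^3,g)$ be a compact Riemannian manifold with scalar curvature $R_g\ge0$ whose boundary has mean curvature $H>0$. Let $Y$ be a simply connected component of $\p N$. Then
\[
U_1(Y,H^2g)\le 8\pi .
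\]
In particular, if $H\ge \frac{\pi}{d_0}+a_0$ for some $a_0,d_0>0$, then
\[
U_1(Y,g)\le \frac{8\pi}{\min_Y H}\le \frac89\Big(4d_0+\frac{\pi}{a_0}\Big).
\]
\end{theorem}

The proof in \cite{Wu24} cuts $Y$ along the boundaries of stable capillary surfaces. It needs barriers, the existence and boundary regularity of capillary minimizers, and the second variation formula with varying contact angle.

A second proof can be assembled from the literature. The hyperspherical radius of $Y$ is at most $2/\min_Y H$ (see \cite{Gro19,CHZ24,Bar24}), and Guth \cite[Theorem 0.1]{Gut05} bounded the width of a 2-sphere by $12$ times this radius. This gives the constant $24$, a little better than $8\pi$. Besides a boundary value problem for the Dirac operator, that route needs an index theorem for twisted Dirac operators and Guth's construction of a Lipschitz map of degree one.

We keep only the untwisted boundary value problem, and replace the rest by two elementary lemmas. They are linked by the following inequality.

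\begin{theorem}\label{total}
Let $N$ and $Y$ be as in Theorem \ref{width}. Identify $Y$ with the unit sphere $(\Sph^2,g_0)$ by any conformal diffeomorphism, and write $g|_Y=e^{2u}g_0$. Then
\[
\int_{\Sph^2} He^{u}\,dA_0\le 8\pi .
\]
\end{theorem}

Equality holds for the Euclidean unit ball with $u=0$, and the case of constant $u$ is the Shi--Tam inequality for a round boundary. We do not know of an earlier statement for general $u$. Other spinorial bounds for the total mean curvature appear in \cite{HM14,Bar26}.

Theorem \ref{total} says that, in every conformal parametrization, the great circles have average length at most $4\pi$ in the metric $H^2g$. Theorem \ref{width} will follow because any two great circles meet.

Several ingredients are borrowed. Lemma \ref{HM} and its proof are due to Hijazi and Montiel \cite{HM14}, building on \cite{HMZ01}. Lemma \ref{cauchy} is a sharp weighted variant of David's observation \cite{Dav91} that $L^2$-boundedness of the Cauchy transform forces a measure without atoms to have linear growth. Symmetrizing the Cauchy kernel is a standard device in that subject (compare \cite{MV95}). Averaging a conformal factor over great circles is Pu's method \cite{Pu52}. Estimating width through the components of distance spheres goes back to \cite{GL83} and \cite[Appendix 1]{Gro83}, and is also the approach of \cite{Gut05}.

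\section{2D results}

All manifolds and metrics are smooth, and distances on a surface are intrinsic. We write $dA_0$ for the area measure of the unit sphere $\Sph^2\subset\R^3$. Integrals over $\Cx$ are taken with respect to Lebesgue measure. The two lemmas of this section involve no curvature.

\begin{lemma}\label{cauchy}
Let $h>0$ be a smooth function on $\Cx$. Suppose that
\begin{equation}\label{dbar}
\int_{\Cx} h|f|^2\le 16\int_{\Cx}\frac{|\p_{\bar z}f|^2}{h}
\end{equation}
for every smooth $f:\Cx\to\Cx$ that is holomorphic outside a compact set and tends to $0$ at infinity. Then
\[
\int_{\Cx}\frac{h}{1+|z|^2}\le 4\pi .
\]
\end{lemma}

\begin{proof}
Take $a\in C_c^\infty(\Cx)$ with $0\le a\le (1+|z|^2)^{-1}$, and put
\[
\mu=ah,\qquad m=\int_{\Cx}\mu,\qquad f(z)=\frac1{4\pi}\int_{\zeta\in\Cx}\frac{\mu(\zeta)}{z-\zeta}.
\]
Since $\frac1{\pi z}$ is the fundamental solution of $\p_{\bar z}$, the function $f$ is smooth and satisfies $4\p_{\bar z}f=ah$. It also tends to $0$ at infinity. So \eqref{dbar} gives $\int h|f|^2\le\int ha^2$.

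Next, $\frac{z}{z-\zeta}+\frac{\zeta}{\zeta-z}=1$. Exchanging $z$ and $\zeta$ in the absolutely convergent double integral below, we find
\[
2\int_{\Cx} zf\mu=\frac1{2\pi}\iint_{\Cx\times\Cx}\frac{z}{z-\zeta}\,\mu(z)\mu(\zeta)=\frac{m^2}{4\pi}.
\]
Therefore
\[
\frac{m^2}{4\pi}\le\int_{\Cx}2h\,a|z|\,|f|\le\int_{\Cx}h\big(a^2|z|^2+|f|^2\big)\le\int_{\Cx}ha^2\big(|z|^2+1\big)\le m .
\]
Thus $m\le4\pi$. Now let $a$ increase to $(1+|z|^2)^{-1}$.
\end{proof}

The second lemma turns a bound on the integral of the conformal factor into a bound on diameters.

\begin{lemma}\label{circles}
Let $(Y,\hat g)$ be a Riemannian 2-sphere with distance $d$. Suppose that $\int_{\Sph^2}w\,dA_0\le\Lambda$ for every $w>0$ such that $(\Sph^2,w^2g_0)$ is isometric to $(Y,\hat g)$. Fix $p\in Y$ and let $r=d(p,\cdot)$. If $U\subset Y$ is connected and $\sup_U r-\inf_U r\le\delta$, then
\[
\diam U\le\Lambda+2\delta .
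\]
\end{lemma}

\begin{proof}
Let $x,y\in U$ be distinct. If one of them is $p$, then $d(x,y)\le\delta$. Otherwise, by uniformization followed by a M\"obius transformation, we may assume that
\[
(Y,\hat g)=(\Sph^2,w^2g_0),\qquad x=(0,0,1),\quad y=(0,0,-1),\quad p=(1,0,0).
\]

For $v\in\Sph^2$, let $\ell(v)$ be the $\hat g$-length of the great circle $C_v=\Sph^2\cap v^\perp$. The average over $v$ of the round arclength measure on $C_v$ is rotation invariant and has mass $2\pi$, so it equals $\frac12dA_0$. Hence the average of $\ell$ is $\frac12\int w\,dA_0\le\frac\Lambda2$. The reflection $v\mapsto v'=(v_1,v_2,-v_3)$ preserves $dA_0$, so some $v$ satisfies
\[
\ell(v)+\ell(v')\le\Lambda .
\]
Exchanging $v$ and $v'$ if necessary, we may assume $v_1v_3\le0$. Choose $q\in C_v\cap C_{v'}$.

The function $\langle v,\cdot\rangle$ takes the values $v_3,-v_3,v_1$ at $x,y,p$. By the intermediate value theorem, $C_v$ contains a point $s$ of $U$, and also a point $t$ of a minimizing $\hat g$-geodesic from $p$ to $x$. Then
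\[
d(x,t)=r(x)-r(t)\le\delta+r(s)-r(t)\le\delta+d(s,t).
\]
Any two points of $C_v$ are at distance at most $\ell(v)/2$, so
\[
d(x,q)\le\delta+d(s,t)+d(t,q)\le\delta+\ell(v).
\]
The function $\langle v',\cdot\rangle$ takes the values $v_3,-v_3,v_1$ at $y,x,p$, so the same argument gives $d(y,q)\le\delta+\ell(v')$. Adding the two estimates, $d(x,y)\le\Lambda+2\delta$.
\end{proof}

\section{3D results}

Let $N$ and $Y$ be as in Theorem \ref{width}. We write $\nu$ for the outward unit normal and $H=\operatorname{div}_{\p N}\nu$, so the Euclidean unit ball has $H=2$. Since $Y$ is a sphere, it lifts isometrically to the orientation cover of $N$. Passing to a component of that cover, we may assume that $N$ is connected and oriented. Like every oriented 3-manifold, it is then spin.

Let $S$ be the spinor bundle of $N$ and $D$ its Dirac operator. Along $\p N$, split $S=S^+\oplus S^-$ orthogonally into the $\pm1$-eigenbundles of Clifford multiplication by $i\nu$, and write $\psi=\psi^++\psi^-$. The restriction $S|_{\p N}$ is the spinor bundle of $\p N$, with Dirac operator
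\[
A\psi=\sum_{j=1}^2\nu\cdot e_j\cdot\nabla_{e_j}\psi+\frac H2\psi ,
\]
where $e_1,e_2$ is an orthonormal frame of $\p N$. The operator $A$ is formally self-adjoint and interchanges $S^+$ and $S^-$ \cite[Section 3]{HM14}. We use three standard facts, none of which requires a curvature assumption.

\begin{enumerate}
\item[(a)] \emph{The integrated Schr\"odinger--Lichnerowicz formula} (see \cite{HMZ01}). If $\psi$ is smooth and $D\psi=0$, then
\begin{equation}\label{SL}
\int_N\Big(|\nabla\psi|^2+\frac{R_g}{4}|\psi|^2\Big)+\int_{\p N}\frac H2|\psi|^2=\int_{\p N}\langle A\psi,\psi\rangle .
\end{equation}

\item[(b)] \emph{Harmonic extension} \cite[Section 6]{HM14}. For each smooth section $\varphi$ of $S^+$ there is a smooth $\psi$ with $D\psi=0$ in $N$ and $\psi^+=\varphi$ on $\p N$.

\item[(c)] \emph{The Dirac operator of a surface is $\bar\p$} \cite[Section 2.1]{Hit74}. For one of the two orientations of $Y$, the bundle $S^+|_Y$ is a square root of the canonical bundle. If $z$ is a holomorphic coordinate, $g|_Y=\rho^2|dz|^2$ and $\varphi=f\sqrt{dz}$, then
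\[
|\varphi|^2=\rho^{-1}|f|^2,\qquad |A\varphi|^2=4\rho^{-3}|\p_{\bar z}f|^2 .
\]
\end{enumerate}

Fact (b) is the Fredholm alternative for the elliptic boundary condition $\psi^+=0$, whose adjoint is $\psi^-=0$ \cite{BB12}. In our setting it is easy to see that the adjoint problem has only the zero solution. Indeed, if $D\psi=0$ and $\psi^-=0$, then $\langle A\psi,\psi\rangle=0$, so by \eqref{SL} the spinor $\psi$ is parallel and vanishes on $\p N$.

The curvature hypotheses enter through the next lemma.

\begin{lemma}[{\cite[Section 7]{HM14}}]\label{HM}
Every smooth section $\varphi$ of $S^+$ satisfies
\[
\int_{\p N}H|\varphi|^2\le 4\int_{\p N}\frac{|A\varphi|^2}{H}.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be given by (b). By \eqref{SL}, $R_g\ge0$ and $H>0$,
\begin{align*}
\int_{\p N}H\big(|\varphi|^2+|\psi^-|^2\big)&\le 2\int_{\p N}\langle A\psi,\psi\rangle
=4\operatorname{Re}\int_{\p N}\langle A\varphi,\psi^-\rangle\\
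&\le\int_{\p N}\Big(\frac{4|A\varphi|^2}{H}+H|\psi^-|^2\Big).
\end{align*}
The terms containing $\psi^-$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{total}]
Let $z$ be a stereographic coordinate on $\Sph^2$. Replacing $z$ by $\bar z$ if necessary, we may assume it is holomorphic for the orientation in (c). Then $g|_Y=\rho^2|dz|^2$ with $\rho=2e^u/(1+|z|^2)$. Put $h=H\rho$.

Let $f$ be as in Lemma \ref{cauchy} and set $\varphi=f\sqrt{dz}$. In the coordinate $\xi=1/z$ we have
\[
\varphi=\pm i\,\xi^{-1}f(1/\xi)\sqrt{d\xi}.
\]
The function $f(1/\xi)$ extends holomorphically across $\xi=0$ and vanishes there, so $\varphi$ is smooth on all of $Y$. Extend $\varphi$ by zero to the other components of $\p N$. The area density of $Y$ in the coordinate $z$ is $\rho^2$, so by (c) the inequality of Lemma \ref{HM} for $\varphi$ is exactly \eqref{dbar}. Lemma \ref{cauchy} now gives
\[
\int_{\Sph^2}He^u\,dA_0=\int_{\Cx}\frac{4He^u}{(1+|z|^2)^2}=2\int_{\Cx}\frac{h}{1+|z|^2}\le8\pi .\qedhere
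\]
\end{proof}

It remains to construct a map to a graph.

\begin{definition}
The first Urysohn width $U_1(X)$ of a compact metric space $X$ is the infimum of the numbers $L$ for which some continuous map from $X$ to a 1-dimensional simplicial complex has all fibers of diameter at most $L$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{width}]
Give $Y$ the metric $\hat g=H^2g$. By Theorem \ref{total}, it satisfies the hypothesis of Lemma \ref{circles} with $\Lambda=8\pi$. Fix $p\in Y$ and $\epsilon>0$, and let $r=d_{\hat g}(p,\cdot)$.

The connected components of the sets $\{|r-k\epsilon|<\epsilon\}$, $k\in\mathbb Z$, form an open cover of $Y$ in which each point lies in at most two members. By Lemma \ref{circles}, each member has diameter at most $8\pi+4\epsilon$. Choose a finite subcover $V_1,\dots,V_n$ and a subordinate partition of unity $\chi_1,\dots,\chi_n$. The map $(\chi_1,\dots,\chi_n)$ sends $Y$ to the 1-skeleton of the standard simplex in $\R^n$, and each fiber lies in some $V_i$. Letting $\epsilon\to0$, we get $U_1(Y,\hat g)\le8\pi$.

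Since $d_{\hat g}\ge(\min_YH)\,d_g$ on $Y$, it follows that $U_1(Y,g)\le8\pi/\min_YH$. Finally, the Cauchy--Schwarz inequality gives
\[
\Big(\frac\pi{d_0}+a_0\Big)\Big(4d_0+\frac\pi{a_0}\Big)\ge\big(2\sqrt\pi+\sqrt\pi\big)^2=9\pi ,
\]
which proves the last inequality of the theorem.
\end{proof}

\begin{remark}
The choice $\epsilon=\pi/4$ already gives a map to a finite graph whose fibers have $g$-diameter at most $4d_0+\frac{\pi}{a_0}$. So Wu's bound holds for an actual map, as the definition of width in \cite{Wu24} requires.
\end{remark}

\end{document}
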